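\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{stmaryrd}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\inc}{\mathsf{inc}}
\newcommand{\dec}{\mathsf{dec}}
\newcommand{\zero}{\mathsf{zero}}
\newcommand{\meet}{\mathsf{meet}}
\newcommand{\adv}{\mathsf{advance}}
\newcommand{\chk}{\mathsf{check}}

\title{Equivalence of macro tree transducers over groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

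\begin{abstract}
We show that equivalence of deterministic macro tree transducers with outputs
in a finitely generated group is decidable if and only if the group is
virtually nilpotent. For every other group, the free group of rank two
included, the problem is undecidable already for transducers that read words
and use a single parameter. The group need not be linear or solvable, and it
need not have an element of infinite order. It follows that equivalence of
macro tree-to-string transducers is decidable up to counting scattered
subwords of bounded length, and undecidable up to the single relation
$aba=bab$.
\end{abstract}

\section{Introduction}

Macro tree transducers~\cite{EV85} are a standard model of programs that
traverse a tree by structural recursion and carry intermediate results in
accumulating parameters. The question whether their equivalence is decidable
goes back to~\cite{Eng80}; see~\cite{Man14} for a survey. The answer is
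positive for transducers of linear size increase~\cite{EM03,EM06}. Much of the
later progress has come from evaluating the output in an algebraic structure
and applying Hilbert's basis theorem. In this way Seidl, Maneth and
Kemper~\cite{SMK18} decided equivalence of transducers \emph{without}
parameters whose outputs lie in a free monoid or in a free group, and of
transducers \emph{with} parameters whose outputs are words over one letter.

These results do not cover the combination of parameters with non-commuting
outputs. To our knowledge that case has remained open even for the free group.
Here we settle it for all finitely generated groups at once.

\begin{theorem}\label{thm:main}
Let $G$ be a finitely generated group.
\begin{enumerate}
\item If $G$ is virtually nilpotent, then equivalence of macro transducers
over $G$ is decidable.
\item Otherwise it is undecidable. More precisely, it is $\Pi^0_1$-hard to
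tell whether a macro transducer over $G$, with words as inputs and at most one
parameter per state, outputs $1$ on every input.
\end{enumerate}
\end{theorem}

By Gromov's theorem~\cite{Gro81}, the problem is therefore decidable exactly
over the groups of polynomial growth. If $G$ has a decidable word problem then
inequivalence is semi-decidable, and the problem in~(2) is $\Pi^0_1$-complete.

The idea is to read a top-down transducer as a bottom-up algebra, whose value
on an input tree lists the functions $G^k\to G$ computed by all states. If $G$
is virtually nilpotent, these functions lie in a vector space of finite
dimension on which the algebra acts polynomially. If it is not, a function of
one variable can remember an arbitrarily large finite set, by taking the value
$1$ on it, and this is enough to test a counter for zero.

The theorem differs from earlier results in three respects:
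\begin{itemize}
\item The positive part allows any number of parameters and any nesting of
calls, together with outputs that do not commute.
\item The negative part uses only multiplication and inversion in a fixed
group. There is no ring structure, and no way to inspect a computed value.
\item Nothing is assumed about the group beyond finite generation. In
particular the theorem covers infinite torsion groups, where a number $n$
cannot be stored as a power $a^n$.
\end{itemize}

\begin{example}\label{ex:intro}
Over the free group on $a,b$, a transducer that has read $n$ letters can hold
the iterated commutator
\[
  u_n(y)=[\,b,\ ay^{-1},\ a^2y^{-1},\ \dots,\ a^ny^{-1}\,]
\]
as a function of its parameter $y$. We have $u_n(a^j)=1$ for $1\le j\le n$,
whereas $u_n(1)\ne1$. So if $j$ is known to lie between $0$ and $n$, the output
$u_n(a^j)$ is nontrivial exactly when $j=0$. A witness of \emph{in}equivalence
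can thus be forced to satisfy an \emph{equation}.
\end{example}

We do not settle the classical problem, where outputs are trees or strings
compared literally; it remains open. A group that contains a free monoid on two
generators is not virtually nilpotent, so Theorem~\ref{thm:main} shows that
the string problem cannot be solved by deciding equivalence over a group in
which strings embed.

The closest negative result is due to Boiret, Pi\'orkowski and
Schmude~\cite{BPS18}. They reduce equivalence of macro tree transducers to a
problem about register automata over polynomials with substitution, and show
that the latter is undecidable. Our first reduction follows their idea of a
stored polynomial that vanishes at $1,\dots,n$; Example~\ref{ex:intro} is a
counterpart of that polynomial in a group. Annihilating the output when a
counter is decremented illegally is a device from~\cite{BDSW17}, and the use of
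commutators as conjunctions goes back to~\cite{MR65,Bar89}. Groups in which
commutators of conjugates can always serve this purpose are studied, as
\emph{domains}, in~\cite{BMR99}. For a model of higher order, equivalence of
recursion schemes was recently shown to be undecidable~\cite{XS26}. On the
side of group theory, we pass to a minimal quotient as in~\cite{Gro78,Bre07},
and we use an argument of Milnor and Wolf~\cite{Mil68,Wol68}. Our decision
procedure is a reduction to that of~\cite{SMK18}.

Section~\ref{sec:programs} introduces a notation for building transducers.
Section~\ref{sec:pairs} turns Example~\ref{ex:intro} into a reduction, which
covers free groups. The main new construction is in Section~\ref{sec:prime},
where a number is represented by a geodesic together with a function that
vanishes on a ball. In Section~\ref{sec:undec} we show that one of the two
reductions applies to every group that is not virtually nilpotent.
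Section~\ref{sec:dec} contains the decision procedure and the consequences for
strings.

\section{Preliminaries}\label{sec:prelim}

\subsection{Groups}\label{sec:groups}

We write $g^h=h^{-1}gh$ and $[g,h]=g^{-1}g^h$. Iterated commutators are
defined by $[g_0]=g_0$ and $[g_0,\dots,g_r]=[[g_0,\dots,g_{r-1}],g_r]$; such a
commutator equals $1$ as soon as one of its entries does. A function with
values in a group \emph{vanishes} where it takes the value $1$.

Throughout, $G$ is a fixed group generated by a finite set $S$ with
$1\in S=S^{-1}$. The ball $B_n$ consists of the products of $n$ elements of
$S$, so that $\{1\}=B_0\subseteq B_1\subseteq\cdots$.

A group is \emph{virtually nilpotent} if it has a nilpotent subgroup of finite
index. This property passes to subgroups, quotients and finite direct products.
We use the following standard facts; for the first three
see~\cite{Rob96,Seg83}.
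\begin{itemize}
\item[(G1)] A finitely generated nilpotent group is a product
$\langle a_1\rangle\cdots\langle a_l\rangle$ of finitely many cyclic subgroups.
\item[(G2)] A finitely generated virtually nilpotent group is finitely
presented. Hence, if $H$ is finitely generated and $H/N$ is virtually
nilpotent, then $N$ is the normal closure of a finite set.
\item[(G3)] A finitely generated virtually nilpotent group has a normal
subgroup of finite index that embeds in a group of unitriangular integer
matrices.
\item[(G4)] A group of unipotent matrices is unitriangular in a suitable
basis~\cite{Kol48}.
\item[(G5)] No group is the union of finitely many subgroups of infinite
index~\cite{Neu54}.
\end{itemize}

\subsection{Macro transducers}

All our transducers are total and deterministic. A \emph{macro transducer over
$G$} has a finite ranked input alphabet and a finite set of states. Each state
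has a fixed number of \emph{parameters}, and there is an initial state $q_0$
with none. For every state $q$ with $k$ parameters and every input symbol
$\sigma$ of arity $r$ there is exactly one rule
\[
  q(\sigma(x_1,\dots,x_r),y_1,\dots,y_k)\ \to\ e,
\]
where the expression $e$ is generated by the grammar
\[
  e\ ::=\ s\ \mid\ y_j\ \mid\ e\,e\ \mid\ e^{-1}\ \mid\ q'(x_i,e,\dots,e)
  \qquad(s\in S).
\]
On an input tree $t$ the state $q$ denotes a function
$\sem{q}_t\colon G^k\to G$, defined by induction. For
$t=\sigma(t_1,\dots,t_r)$, it is obtained by evaluating $e$ in $G$, with each
call $q'(x_i,\dots)$ read as an application of $\sem{q'}_{t_i}$. The
\emph{output} on $t$ is $\sem{q_0}_t\in G$, and two transducers are
\emph{equivalent} if they have the same output on every tree. The inputs are
\emph{words} if all input symbols are unary, except for one constant $\bot$.

Any fixed element of $G$ can be written as an expression, so the choice of $S$
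does not matter.

\begin{remark}\label{rem:inverse}
Inversion can be eliminated by doubling the number of parameters. Replace each
state $q$ by $q^+,q^-$ and each parameter $y_j$ by $y_j^+,y_j^-$. The rules of
$q^\pm$ have right-hand sides $e^\pm$, where $s^+=s$, $s^-$ is the letter
$s^{-1}\in S$, and
\begin{gather*}
  (e_1e_2)^+=e_1^+e_2^+,\qquad (e_1e_2)^-=e_2^-e_1^-,\qquad
  (e^{-1})^\pm=e^\mp,\\
  q(x_i,e_1,\dots,e_k)^\pm=q^\pm(x_i,e_1^+,e_1^-,\dots,e_k^+,e_k^-).
\end{gather*}
By induction,
$\sem{q^\pm}_t(g_1,g_1^{-1},\dots,g_k,g_k^{-1})
=\sem{q}_t(g_1,\dots,g_k)^{\pm1}$.
A transducer without inversion is an ordinary macro tree-to-string transducer
whose output string is evaluated in $G$. For these,
Theorem~\ref{thm:main}(2) holds with two parameters.
\end{remark}

\subsection{Counter machines}

A \emph{counter machine} is a finite directed graph with an initial and a final
vertex, whose edges are labelled with instructions $\inc_i$, $\dec_i$ or
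$\zero_i$, for $i\in\{1,2\}$. A path is \emph{complete} if it leads from the
initial vertex to the final one. Two counters start at $0$, and $\inc_i$ and
$\dec_i$ change the $i$-th of them by $+1$ and $-1$. A complete path is
\emph{valid} if $\dec_i$ is only executed when the $i$-th counter is positive,
and $\zero_i$ only when it is $0$. The existence of a valid path is a
$\Sigma^0_1$-complete problem~\cite{Min67}.

\section{Register programs}\label{sec:programs}

It is convenient to describe transducers as nondeterministic programs, whose
choices are dictated by the input word.

\begin{definition}
A \emph{register program} over $G$ consists of a finite set of registers,
including an output register $f$, and a finite directed graph with an initial
and a final vertex. Each edge is labelled with an assignment $r:=e$, where $r$
is a register and
\[
  e\ ::=\ s\ \mid\ y\ \mid\ e\,e\ \mid\ e^{-1}\ \mid\ r'(e)
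  \qquad(s\in S,\ r'\text{ a register}).
\]
\end{definition}

Every register holds a function $G\to G$, initially the constant function $1$.
An assignment stores in $r$ the function of $y$ that is defined by $e$. We
abbreviate $r'(y)$ to $r'$, and identify constant functions with elements of
$G$. The \emph{result} of a complete path is the value $f(1)$ after all its
assignments have been executed. A program is \emph{trivial} if every complete
path has result $1$. Note that programs have no guards, so every path can be
executed.

\begin{lemma}\label{lem:programs}
From a register program one can compute a macro transducer, with words as
inputs and at most one parameter per state, that outputs $1$ on every input if
and only if the program is trivial.
\end{lemma}
\begin{proof}
The unary input symbols are the edges $\delta$ of the program. Each register
$r$ is a state with one parameter, with $r(\bot,y)\to1$. If $\delta$ is
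labelled $r:=e$, then $r(\delta(x),y)$ rewrites to $e$ with every
$r'(\,\cdot\,)$ replaced by $r'(x,\,\cdot\,)$. If $\delta$ assigns to another
register, then $r(\delta(x),y)\to r(x,y)$. On the input
$t=\delta_n(\cdots\delta_1(\bot)\cdots)$, the function $\sem{r}_t$ is then the
content of $r$ after the assignments of $\delta_1,\dots,\delta_n$.

Each vertex $\ell$ gives a further state $v_\ell$, with
\[
  v_\ell(\bot,y)\to
  \begin{cases} y&\text{if $\ell$ is initial,}\\ 1&\text{otherwise,}\end{cases}
  \qquad
  v_\ell(\delta(x),y)\to
  \begin{cases} v_{\ell'}(x,y)&\text{if $\delta$ leads from $\ell'$ to $\ell$,}\\
  1&\text{if $\delta$ does not end in $\ell$.}\end{cases}
\]
Thus $\sem{v_\ell}_t$ is the identity function if $\delta_1\cdots\delta_n$ is a
path from the initial vertex to $\ell$, and the constant $1$ otherwise.
Finally, put $q_0(\bot)\to1$ and $q_0(\delta(x))\to v_\ell(x,f(x,1))$ for every
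$\delta$, where $\ell$ is the final vertex. The outputs of this transducer are
$1$ and the results of the complete paths.
\end{proof}

In both reductions below, a program is obtained from a counter machine by
replacing each edge with a piece of code, and adding an initialization and
possibly a closing assignment. Every complete path of the program then
\emph{follows} a complete path of the machine.

\section{Persistent pairs}\label{sec:pairs}

We begin with the property of the free group that is used in
Example~\ref{ex:intro}.

\begin{definition}
A pair $(a,b)$ of elements of a group is \emph{persistent} if
$[b,a^{k_1},\dots,a^{k_r}]\neq1$ for all $r\ge0$ and all positive integers
$k_1,\dots,k_r$.
\end{definition}

If a homomorphism maps $(a,b)$ to a persistent pair, then $(a,b)$ is itself
persistent. So a group has a persistent pair whenever one of its subgroups or
quotients does.

\begin{example}
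Consider the matrices
$a=\left(\begin{smallmatrix}1&0\\0&2\end{smallmatrix}\right)$ and
$b_\beta=\left(\begin{smallmatrix}1&\beta\\0&1\end{smallmatrix}\right)$.
Since $[b_\beta,a^k]=b_{(2^k-1)\beta}$, the pair $(a,b_1)$ is persistent. Hence
so is a basis of the free group of rank two.
\end{example}

\begin{theorem}\label{thm:pairs}
If $G$ has a persistent pair, then triviality of register programs over $G$ is
$\Pi^0_1$-hard.
\end{theorem}
\begin{proof}
Let $(a,b)$ be persistent. Given a counter machine, we use registers
$c_1,c_2,z,t,u,f$. The program starts with $u:=b$, and instructions are
replaced as follows:
\begin{align*}
  \inc_i&:\quad c_i:=c_i\,a;\\
  \dec_i&:\quad u:=[u,c_i];\ \ c_i:=c_i\,a^{-1};\\
  \zero_i&:\quad z:=z\,c_i;\ \ c_i:=1.
\end{align*}
Each of these pieces is followed by
\[
  t:=t\,a;\ \ u:=[u,\,t\,y^{-1}],
\]
and the program closes with $f:=u(z)$.

Consider a complete path of the machine, of length $n$. The registers
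$c_1,c_2,z$ hold powers $a^{C_1},a^{C_2},a^{Z}$, where the integers $C_1,C_2,Z$
start at $0$ and are updated as the code indicates. In particular, $\zero_i$
moves the value of $C_i$ into $Z$. After $j$ instructions, $t$ holds $a^j$. The
result is therefore a commutator $[b,a^{k_1},\dots,a^{k_r}]$ whose exponents
are, in some order:
\begin{itemize}
\item the value of $C_i$ just before each instruction $\dec_i$, and
\item the numbers $1-Z,\dots,n-Z$, for the final value of $Z$.
\end{itemize}

If the path is valid, then $C_1,C_2$ are the counters of the machine and $Z$
remains $0$. All exponents are positive, so the result is not $1$.

Suppose that the path is not valid. If some $\dec_i$ is executed with $C_i=0$,
then one exponent is $0$ and the result is $1$. Otherwise $C_1,C_2,Z$ remain
nonnegative and $Z$ never decreases. Each instruction increases $C_1+C_2+Z$ by
at most one, so $Z\le n$ at the end. Moreover some $\zero_i$ is executed with
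$C_i>0$, for otherwise $C_1,C_2$ would be the counters of the machine and the
path would be valid. Hence $1\le Z\le n$ at the end. Again one exponent is $0$,
and the result is $1$.

So the program is trivial if and only if the machine has no valid path.
\end{proof}

\section{Groups with a prime quotient}\label{sec:prime}

A torsion group has no persistent pair, and its elements have too few powers to
count with. In this section we count with distances instead, which are
available in every infinite finitely generated group. In return, we need more
freedom in forming nontrivial commutators.

\begin{definition}
A group is \emph{prime} if $[M,N]\ne1$ for all nontrivial normal subgroups $M$
and $N$, possibly equal.
\end{definition}

\begin{lemma}\label{lem:infinite}
Every nontrivial normal subgroup of an infinite prime group is infinite.
\end{lemma}
\begin{proof}
The centralizer $N$ of a finite normal subgroup $M$ is normal and of finite
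index, hence nontrivial. Since $[M,N]=1$, we get $M=1$.
\end{proof}

For the rest of this section, fix a surjective homomorphism $\pi\colon G\to H$
onto an infinite prime group.

\subsection{Combining functions}

Given two functions, we look for a third one that vanishes wherever either of
them does, and that can be kept from vanishing at finitely many other points.

For expressions $u$ and $v$, the code $r:=\meet(u,v)$ uses three auxiliary
registers $\alpha,\beta,\gamma$. It starts with
$\alpha:=u$; $\beta:=v$; $\gamma:=1$. It then executes the assignments
\[
  \alpha:=\alpha^s,\qquad \beta:=\beta^s,\qquad
  \gamma:=\gamma\,[\alpha,\beta],\qquad \gamma:=\gamma\,[\alpha,\beta]^{-1}
  \qquad(s\in S)
\]
any number of times and in any order, and it ends with $r:=\gamma$. Regard the
functions $G\to G$ as a group under pointwise multiplication. The possible
outcomes for $r$ are exactly the elements of its subgroup
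\[
  C(u,v)=\big\langle\,[u^c,v^d]\ :\ c,d\in G\,\big\rangle .
\]
For a longer list, $r:=\meet(u_1,\dots,u_l)$ combines $u_1$ with $u_2$, the
outcome with $u_3$, and so on. Intermediate outcomes are kept in one more
auxiliary register, so that $r$ changes only at the end.

\begin{lemma}\label{lem:meet}
Consider the code $r:=\meet(u_1,\dots,u_l)$.
\begin{enumerate}
\item If $u_i(g)=1$ for some $i$, then every outcome satisfies $r(g)=1$.
\item Let $X\subseteq G$ be finite. If $\pi(u_i(g))\ne1$ for all $i$ and all
$g\in X$, then some outcome satisfies $\pi(r(g))\ne1$ for all $g\in X$.
\end{enumerate}
\end{lemma}
\begin{proof}
By induction it suffices to treat two functions $u,v$. For~(1), note that all
generators of $C(u,v)$ vanish at $g$.

For~(2), fix $g\in X$ and put $\bar u=\pi(u(g))$, $\bar v=\pi(v(g))$. The map
\[
  \varepsilon_g\colon C(u,v)\to H,\qquad \varepsilon_g(r)=\pi(r(g))
\]
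is a homomorphism. As $\pi$ is surjective, the image of $\varepsilon_g$ is
generated by the elements $[\bar u^c,\bar v^d]$ for $c,d\in H$. This set is
closed under conjugation, so the image is normal in $H$. If it were trivial,
the normal closures of $\bar u\ne1$ and $\bar v\ne1$ would commute, which is
impossible in a prime group. By Lemma~\ref{lem:infinite} the image is infinite,
so the kernel of $\varepsilon_g$ has infinite index. By~(G5), some element of
$C(u,v)$ lies outside the kernels of all $\varepsilon_g$ for $g\in X$.
\end{proof}

Note that part~(1) holds in $G$ itself. The quotient is only used to certify
that an element is different from $1$.

\subsection{Counting with balls}

We represent a number $n$ by an element of $B_{n+1}$ together with a function
that vanishes on $B_n$. Applying the function for $n'$ to the element for $n$
gives $1$ whenever $n<n'$. Such a representation can be incremented, but we
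have no way to decrement it. Each counter is therefore kept as the difference
of two numbers that only grow.

\begin{theorem}\label{thm:prime}
If $G$ has an infinite prime quotient, then triviality of register programs
over $G$ is $\Pi^0_1$-hard.
\end{theorem}
\begin{proof}
Given a counter machine, consider four \emph{tallies}
$\tau\in\{1^+,1^-,2^+,2^-\}$, each with two registers $g_\tau$ and $K_\tau$.
The program starts with $f:=s_0$, for a fixed $s_0\in S$ with $\pi(s_0)\ne1$.
For every $\tau$ it then executes $K_\tau:=y$, and $g_\tau:=s$ for a
nondeterministically chosen $s\in S$. Define two pieces of code:
\begin{align*}
  \adv(\tau)&:\quad g_\tau:=g_\tau\,s\ \text{ for some }s\in S;\quad
     K_\tau:=\meet\big(K_\tau(ys')\ :\ s'\in S\big);\\
  \chk(\tau,\tau')&:\quad f:=\meet\big(f,\,K_{\tau'}(g_\tau)\big).
\end{align*}
Instructions are replaced as follows:
\[
  \inc_i:\ \adv(i^+),\qquad
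  \dec_i:\ \adv(i^-);\ \chk(i^+,i^-),\qquad
  \zero_i:\ \chk(i^-,i^+).
\]
Let $n_\tau$ be the number of times that $\adv(\tau)$ has been executed so far.
Call an execution of $\chk(\tau,\tau')$ \emph{correct} if $n_\tau\ge n_{\tau'}$
at that moment. The $i$-th counter of the machine equals $n_{i^+}-n_{i^-}$, so
a complete path of the machine is valid if and only if all checks along it are
correct.

\medskip
\emph{Paths that are not valid.} Whatever choices the program makes, the
following holds for every $\tau$ between the pieces of code:
\begin{equation}\label{eq:sound}
  g_\tau\text{ is a constant in }B_{n_\tau+1},\qquad
  K_\tau\text{ vanishes on }B_{n_\tau}.
\end{equation}
This is true after the initialization. It is preserved by $\adv(\tau)$: for
$h\in B_{n+1}$ there is $s'\in S$ with $hs'\in B_n$, and
Lemma~\ref{lem:meet}(1) applies.

At an incorrect check we have $n_\tau+1\le n_{\tau'}$, so
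$K_{\tau'}(g_\tau)=1$ by~\eqref{eq:sound}. By Lemma~\ref{lem:meet}(1), the
register $f$ becomes the constant $1$, and it keeps this value at all later
checks. Hence the result is $1$ whenever the program follows a path that is not
valid.

\medskip
\emph{Valid paths.} Consider a valid path of length $R$, so that $n_\tau\le R$
throughout. For $h\in G$, let $\|h\|$ be the least $n$ with
$\pi(h)\in\pi(B_n)$. Since $H$ is infinite, there are $s_1,\dots,s_{R+1}\in S$
with $\|s_1\cdots s_j\|=j$ for all $j\le R+1$. We resolve the choices of the
program so that $\pi(f(1))\ne1$ and so that, for every $\tau$ and for
$n=n_\tau$,
\begin{equation}\label{eq:complete}
  g_\tau=s_1\cdots s_{n+1},\qquad
  \pi(K_\tau(h))\ne1\ \text{ for all }h\in B_{2R+1-n}\text{ with }\|h\|>n.
\end{equation}
In the initialization, choose $s_1$ for every $g_\tau$. The second condition
holds because $K_\tau(h)=h$.

In $\adv(\tau)$ with $n_\tau=n<R$, choose $s=s_{n+2}$ and let
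\[
  X=\{\,h\in B_{2R-n}\ :\ \|h\|>n+1\,\}.
\]
For $h\in X$ and $s'\in S$ we have $hs'\in B_{2R+1-n}$ and $\|hs'\|>n$, so
$\pi(K_\tau(hs'))\ne1$. Lemma~\ref{lem:meet}(2), applied to the finite set $X$,
gives an outcome that satisfies~\eqref{eq:complete} for $n+1$.

In $\chk(\tau,\tau')$ we have $n_{\tau'}\le n_\tau\le R$, since the path is
valid. Therefore
\[
  g_\tau\in B_{R+1}\subseteq B_{2R+1-n_{\tau'}}
  \qquad\text{and}\qquad
  \|g_\tau\|=n_\tau+1>n_{\tau'},
\]
so $\pi(K_{\tau'}(g_\tau))\ne1$ by~\eqref{eq:complete}.
Lemma~\ref{lem:meet}(2) with $X=\{1\}$ gives an outcome with $\pi(f(1))\ne1$.

With these choices the result is not $1$. So the program is trivial if and only
if the machine has no valid path.
\end{proof}

\section{Undecidability}\label{sec:undec}

Neither reduction subsumes the other. A finitely generated infinite torsion
group has no persistent pair. A solvable group has no infinite prime quotient,
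because every nontrivial solvable group has a nontrivial abelian normal
subgroup. Together, however, the two reductions cover all groups that are not
virtually nilpotent. Abelian normal subgroups are dealt with by the following
lemma.

\begin{lemma}\label{lem:MW}
Let $H$ be a finitely generated group with an abelian normal subgroup $A$ such
that $H/A$ is virtually nilpotent. If $H$ has no persistent pair, then $H$ is
virtually nilpotent.
\end{lemma}
\begin{proof}
This is a variant of the argument of Milnor and Wolf~\cite{Mil68,Wol68}, with
the absence of persistent pairs in place of a bound on growth. The full proof
is in Appendix~\ref{app:MW}.
\end{proof}

\begin{theorem}\label{thm:alternative}
A finitely generated group that is not virtually nilpotent has a persistent
pair or an infinite prime quotient.
\end{theorem}
\begin{proof}
Let $G$ be such a group, and consider the normal subgroups $N$ for which $G/N$
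is not virtually nilpotent. The trivial subgroup is one of them. So is the
union $N$ of any nonempty chain of them: otherwise, by~(G2), $N$ would be the
normal closure of a finite set, and hence a member of the chain. By Zorn's
lemma, $G$ has a quotient $H$ that is not virtually nilpotent, but all of whose
proper quotients are. In particular $H$ is infinite.

If $H$ is prime, we are done. Otherwise there are nontrivial normal subgroups
$M,N$ of $H$ with $[M,N]=1$. Their intersection $A$ is abelian and normal. It
is nontrivial, since otherwise $H$ would embed in the virtually nilpotent group
$H/M\times H/N$. So $H/A$ is virtually nilpotent. By Lemma~\ref{lem:MW}, $H$
has a persistent pair, and therefore so does $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
By Theorem~\ref{thm:alternative}, one of Theorems~\ref{thm:pairs}
and~\ref{thm:prime} applies to $G$. Now use Lemma~\ref{lem:programs}.
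Outputting $1$ on every input is the same as being equivalent to a constant
transducer, so equivalence is undecidable as well.
\end{proof}

\section{Groups that are virtually nilpotent}\label{sec:dec}

In this section we prove Theorem~\ref{thm:main}(1). We show that all functions
computed by states are piecewise polynomial of bounded degree, and we store
them as vectors of coefficients.

\subsection{Polynomial algebras}

A \emph{polynomial algebra} for a ranked alphabet assigns to each symbol
$\sigma$ of arity $r$ a polynomial map $p_\sigma\colon(\Q^m)^r\to\Q^m$. It
gives every tree a value, by
$h(\sigma(t_1,\dots,t_r))=p_\sigma(h(t_1),\dots,h(t_r))$. We recall the
following result with its short proof.

\begin{lemma}[\cite{SMK18}]\label{lem:hilbert}
Given a polynomial algebra and a polynomial $P$ over $\Q$ in $m$ variables, it
is decidable whether $P(h(t))=0$ for all trees $t$.
\end{lemma}
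\begin{proof}
Run two searches in parallel. The first looks for a tree with $P(h(t))\ne0$.
The second looks for finitely many rational polynomials whose zero set
$Z\subseteq\C^m$ satisfies $P|_Z=0$ and $p_\sigma(Z^r)\subseteq Z$ for all
$\sigma$. These conditions are first-order sentences about $\C$, hence
decidable, and they imply that $P(h(t))=0$ for all $t$. If the first search
fails then the second succeeds, since by Hilbert's basis theorem the Zariski
closure of the set of all $h(t)$ is such a set $Z$.
\end{proof}

\subsection{Functions of bounded degree}

\begin{lemma}\label{lem:blocks}
A finitely generated virtually nilpotent group is isomorphic to a group of
block upper triangular rational matrices whose block diagonal parts form a
finite group.
\end{lemma}
\begin{proof}
Take a normal subgroup $N$ as in~(G3), and induce its faithful unitriangular
representation to the whole group. This gives a faithful representation on a
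finite-dimensional rational space $V$. As $N$ is normal, its restriction to $N$
is a direct sum of conjugates of the original representation, so $N$ acts
unitriangularly on $V$. Put $V_0=0$ and
\[
  V_{j+1}=\{\,v\in V\ :\ gv-v\in V_j\text{ for all }g\in N\,\}.
\]
These subspaces increase to $V$, and they are invariant under the whole group
because $N$ is normal. In a basis adapted to them, all matrices are block upper
triangular and the elements of $N$ have identity blocks on the diagonal. Since
$N$ has finite index, there are finitely many block diagonal parts.
\end{proof}

Let $G$ be represented in this way by $d\times d$ matrices, and let $D$ be the
finite group of block diagonal parts. Write $T$ for the algebra of all rational
block upper triangular matrices of this shape, and $\hat G\supseteq G$ for the
group of those whose block diagonal part lies in $D$. An entry in block row $I$
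and block column $J\ge I$ is given the \emph{weight} $J-I$.

The set $\hat G^k$ splits into \emph{pieces}, one for each tuple in $D^k$ of
block diagonal parts. On each piece, the entries of positive weight range
freely over $\Q$. We regard them as variables, and define the weighted degree
of a monomial as the sum of the weights of its variables, counted with
multiplicity.

\begin{definition}
Let $W_k$ be the set of functions $\varphi\colon\hat G^k\to T$ such that, on
each piece, every entry of $\varphi$ of weight $w$ is a polynomial of weighted
degree at most $w$. Let $W_k^\circ$ consist of those $\varphi\in W_k$ that take
values in $\hat G$.
\end{definition}

All variables have positive weight, so $W_k$ is a rational vector space of
finite dimension. We take the coefficients of the polynomials as its
coordinates. The projections and the constant functions with values in $G$
belong to $W_k^\circ$.

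\begin{lemma}\label{lem:closure}
The sets $W_k^\circ$ are closed under pointwise product, pointwise inverse and
composition. In coordinates, each of these operations is the restriction of a
polynomial map that can be computed from the arities involved.
\end{lemma}
\begin{proof}
The block $(I,J)$ of a product $\varphi\psi$ is
$\sum_{I\le L\le J}\varphi_{IL}\psi_{LJ}$, which has weighted degree at most
$(L-I)+(J-L)=J-I$. So $W_k$ is closed under the pointwise product, which is
bilinear. The subset $W_k^\circ$ is closed under it because $\hat G$ is a
group.

For $g\in\hat G$ the matrix $g^{|D|}$ is unitriangular, so $(g^{|D|}-1)^d=0$.
The polynomial $(x^{|D|}-1)^d$ has constant term $\pm1$. Hence there is a
single integer polynomial $p$ with $g^{-1}=p(g)$ for all $g\in\hat G$, and the
pointwise inverse of $\varphi\in W_k^\circ$ is $p(\varphi)$.

Finally, let $\varphi\in W_k^\circ$ and $\psi_1,\dots,\psi_k\in W_l^\circ$, and
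write $\psi=(\psi_1,\dots,\psi_k)$. For $\delta\in D^k$, let $\varphi_\delta$
be the matrix of polynomials that describes $\varphi$ on the piece $\delta$. By
interpolation, choose a polynomial $\chi_\delta$ in the entries of weight $0$
that equals $1$ at $\delta$ and $0$ elsewhere on the finite set $D^k$. Fix a
piece of $\hat G^l$. On it, the entries of weight $0$ of the $\psi_i$ are
constants. They are among the coordinates of $\psi$, and they form a tuple
$\psi^0\in D^k$. On this piece,
\[
  \varphi(\psi_1,\dots,\psi_k)
  =\sum_{\delta\in D^k}\chi_\delta(\psi^0)\,\varphi_\delta(\psi).
\]
In $\varphi_\delta(\psi)$, each variable of weight $w$ is replaced by a
polynomial of weighted degree at most $w$, which does not increase weighted
degrees. So the composite lies in $W_l^\circ$, and the formula expresses its
coordinates as polynomials in those of $\varphi$ and $\psi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
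Given two transducers with disjoint sets of states, interpret their rules in
the larger group $\hat G$. This does not change their outputs. By
Lemma~\ref{lem:closure} and induction on $t$, a state $q$ with $k$ parameters
denotes a function $\sem{q}_t\in W_k^\circ$. Let $h(t)\in\Q^m$ list the
coordinates of $\sem{q}_t$ for all states $q$ of both transducers.

The right-hand side of a rule is built from constants, projections and the
functions $\sem{q'}_{t_i}$, by products, inverses and compositions. So
Lemma~\ref{lem:closure} yields computable polynomial maps $p_\sigma$ with
$h(\sigma(t_1,\dots,t_r))=p_\sigma(h(t_1),\dots,h(t_r))$. The entries of the
two output matrices are coordinates of $h(t)$. It remains to apply
Lemma~\ref{lem:hilbert} to the difference of each pair of corresponding
entries.
\end{proof}

\subsection{Consequences for strings}

Each half of Theorem~\ref{thm:main} says something about ordinary macro
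tree-to-string transducers, whose rules use only letters, parameters,
concatenation and calls. Two strings are \emph{$k$-binomially equivalent} if
every word of length at most $k$ occurs in them equally often as a scattered
subword.

\begin{corollary}
For every output alphabet $\Delta$ and every $k$, it is decidable whether two
macro tree-to-string transducers produce $k$-binomially equivalent outputs on
every input.
\end{corollary}
\begin{proof}
Take the algebra of non-commutative polynomials $\Q\langle\Delta\rangle$,
modulo all words longer than $k$. In it, the elements $1+a$ for $a\in\Delta$
generate a nilpotent group. The coefficient of a word in
$(1+a_1)\cdots(1+a_n)$ is the number of its occurrences as a scattered subword
of $a_1\cdots a_n$. Now apply Theorem~\ref{thm:main}(1).
\end{proof}

On the other hand, undecidability does not require letters that cancel.

\begin{corollary}
It is undecidable whether two macro tree-to-string transducers with output
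alphabet $\{a,b\}$ produce, on every input, strings that are equal modulo the
congruence generated by $aba=bab$. This holds already for words as inputs and
at most two parameters per state.
\end{corollary}
\begin{proof}
The braid group $G=\langle a,b\mid aba=bab\rangle$ maps onto
$\mathrm{SL}_2(\Z)$, so it is not virtually nilpotent. The monoid with the same
presentation embeds in $G$, and $z=(ab)^3=(ba)^3$ is central~\cite{Gar69}.

By Theorem~\ref{thm:main}(2) and Remark~\ref{rem:inverse}, it is undecidable
whether all outputs of a string transducer $\mathcal T$ over the letters
$a,b,a^{-1},b^{-1}$, with words as inputs and at most two parameters, are equal
to $1$ in $G$. Obtain $\mathcal T_1$ from $\mathcal T$ by replacing $a^{-1}$
with $babab=a^{-1}z$ and $b^{-1}$ with $ababa=b^{-1}z$ in all rules. Obtain
$\mathcal T_2$ from $\mathcal T$ by erasing $a$ and $b$, and replacing both
$a^{-1}$ and $b^{-1}$ with $ababab$. Suppose that $\mathcal T$ outputs a string
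with value $g\in G$ and with $n$ inverse letters. On the same input, the
outputs of $\mathcal T_1$ and $\mathcal T_2$ have values $gz^n$ and $z^n$. They
are congruent if and only if $g=1$.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:MW}}\label{app:MW}

The assumptions pass to subgroups of finite index that contain $A$, so we may
assume that $H/A$ is nilpotent. Write $A$ additively, as a right module on
which $H$ acts by conjugation. For $b\in A$ and $a\in H$ we then have
$[b,a^k]=b(a^k-1)$. Since $(a,b)$ is not persistent, there are positive
integers $k_1,\dots,k_r$ such that
\begin{equation}\label{eq:kill}
  b\,(a^{k_1}-1)\cdots(a^{k_r}-1)=0 .
\end{equation}

We first show that $A$ is finitely generated. The polynomial
$\prod_j(x^{k_j}-1)$ is monic and has constant term $\pm1$. So,
by~\eqref{eq:kill}, the elements $ba^n$ for $n\in\Z$ generate a finitely
generated subgroup of $A$. By~(G2), $A$ is the normal closure of a finitely
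generated subgroup $A_0$. By~(G1), there are $a_1,\dots,a_l\in H$ with
$H=A\langle a_1\rangle\cdots\langle a_l\rangle$. Let $A_i$ be generated by the
elements $ba_i^n$ for $b\in A_{i-1}$ and $n\in\Z$. By induction each $A_i$ is
finitely generated. As $A$ acts trivially on itself, $A_l$ contains all
conjugates of $A_0$. Hence $A_l=A$.

The torsion subgroup $F$ of $A$ is therefore finite, and $A/F\cong\Z^d$ for
some $d$. Let $H_1$ consist of the elements of $H$ that act trivially on the
finite groups $F$ and $A/(F+3A)$. It has finite index in $H$ and contains $A$.
An element $a\in H_1$ acts on $\Z^d$ as $1+3M$ for an integer matrix $M$. By
applying~\eqref{eq:kill} to each of finitely many generators of $A$, we see
that this action is annihilated by a product of polynomials $x^k-1$. Every
eigenvalue $\zeta$ is thus a root of unity. The number $(\zeta-1)/3$ is an
eigenvalue of $M$, hence an algebraic integer, and all its Galois conjugates
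have absolute value at most $2/3$. Its norm is an integer of absolute value
less than one, so $\zeta=1$.

We have shown that $H_1$ acts on $\Z^d$ by unipotent matrices. By~(G4),
\[
  [b,h_1,\dots,h_d]=b\,(h_1-1)\cdots(h_d-1)\in F
  \qquad\text{for all }b\in A,\ h_1,\dots,h_d\in H_1 .
\]
Since $H_1$ centralizes $F$, one further commutator gives the identity. As
$H_1/A$ is nilpotent, some term of the lower central series of $H_1$ lies in
$A$, and $d+1$ steps later the series reaches the trivial group. So $H_1$ is
nilpotent. \qed

\end{document}
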